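\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[The strong-type Furstenberg--S\'ark\"ozy theorem]{An elementary proof of the strong-type Furstenberg--S\'ark\"ozy theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\beta>0$, $\beta\neq1$. Durcik, Kova\v{c}, and Stip\v{c}i\'{c} showed that every subset of the unit square of measure $\delta>0$ has a point $(x,y)$ from which the curves $(x+u,y+au^\beta)$ return to the set for all $a$ in an interval. Their argument rests on Bourgain's circular maximal theorem. We give a short self-contained proof whose deepest tool is Plancherel's theorem. It also improves the bounds from exponential to polynomial in $\delta$.
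\end{abstract}

\maketitle

\section{Introduction}

Large subsets of Euclidean space contain many curved patterns. The simplest is a pair of points whose difference lies on a parabola, a continuous counterpart of the square differences in the Furstenberg--S\'ark\"ozy theorem. Kuca, Orponen, and Sahlsten \cite{KOS} found such pairs in all compact planar sets of Hausdorff dimension close enough to $2$. For sets of positive measure, Durcik, Kova\v{c}, and Stip\v{c}i\'{c} \cite{DKS} proved that one starting point serves a whole interval of parabolas, or of other power curves. We reprove their main result in the following form.

\begin{theorem}\label{thm:1}
Let $\beta\in(0,\infty)$, $\beta\neq1$. There is a constant $C\geq1$, depending only on $\beta$, such that the following holds. If $0<\delta\leq1/2$ and $A\subseteq[0,1]^2$ is measurable with $|A|\geq\delta$, then one can find a point $z\in A$ and an interval $I$ satisfying
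\[ \delta^C\leq\inf I<\sup I\leq\delta^{-C},\qquad |I|\geq\delta^C, \]
and
\[ A\cap\{z+(u,au^\beta):\delta^C\leq u\leq1\}\neq\emptyset\quad\text{for every }a\in I. \]
\end{theorem}

Since $\delta^{-C}\leq\exp(\delta^{-C})$, this contains \cite[Theorem~1]{DKS}, where the lower and upper bounds are $\exp(-\delta^{-C})$ and $\exp(\delta^{-C})$. A square of area $\delta$ shows that the lower bound on $u$ cannot be better than a power of $\delta$. Nikodym sets rule out $\beta=1$; see \cite{DKS}.

The same estimates recover the companion result \cite[Theorem~2]{DKS}. A measurable set has \emph{positive upper Banach density} if it fills a fixed positive proportion of some arbitrarily large axis-parallel squares.

\begin{theorem}\label{thm:2}
Let $\beta\in(0,\infty)$, $\beta\neq1$, and let $A\subseteq\R^2$ have positive upper Banach density. There is $t_0>0$ such that for each $t_1>t_0$ some $z\in A$ satisfies
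\[ A\cap\{z+(u,au^\beta):u>0\}\neq\emptyset \]
for every $a$ in the closed interval with endpoints $t_0^{1-\beta}$ and $t_1^{1-\beta}$.
\end{theorem}

The difficulty in both theorems is to control high frequencies for all values of $a$ at once. For this, \cite{DKS} imports Bourgain's circular maximal theorem and the central estimate from its proof \cite{BouMax} (see \cite{GH} for an exposition). These are combined with two square function inequalities and with pigeonholing over scales. Other approaches to the maximal theorem also need substantial input. Mockenhaupt, Seeger, and Sogge \cite{MSS} use stationary phase, square function estimates, and a Kakeya-type maximal inequality, while Schlag \cite{Sch} uses the combinatorics of tangent circles. Chang, Chen, Guo, Shen, Yang, and Zahl \cite{CCGSYZ} avoid stationary phase by working in the original parametrization of the curve, as we do, and then invoke sharp decoupling theorems.

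Our proof of Theorem~\ref{thm:1} uses none of these results. It has three ingredients.
\begin{itemize}
\item We replace each point of the curve by a short tangent segment. The error is controlled by Taylor's formula, and the new average has Fourier support in an explicit neighborhood of a cone. No oscillatory integral has to be estimated.
\item We expand a fourth power and count the nonzero terms, using only convexity. This gains enough that the individual pieces can be bounded by H\"older's inequality.
\item We find a good scale by applying the Cauchy--Schwarz inequality along straight lines. This replaces the pigeonholing and is the source of the polynomial bounds.
\end{itemize}

Several ideas are borrowed. Bounding a supremum over dilations by a space-time $L^4$ norm is the strategy of \cite{MSS}. The second ingredient, Lemma~\ref{lem:orth}, is a weak form of the cone decoupling inequality of Bourgain and Demeter \cite{BD}. Its proof below combines the biorthogonality of Fefferman \cite{Fef} and C\'ordoba \cite{Cor} with the iteration on a thin slice of the cone from Pramanik and Seeger \cite{PS} and \cite{BD}. Continuity estimates like \eqref{eq:cont} are known consequences of the deeper theory \cite{Lac,LWZ}, and local smoothing was used to find intervals of pinned distances in \cite{BFOP}. The deduction of Theorem~\ref{thm:2} follows the scheme of Bourgain \cite{BouSz}, as does \cite{DKS}. The contribution of this note is the short route through these ideas.

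\section{Analytical reformulation}

Fix $\beta$. Implicit constants in $\lesssim$, $\gtrsim$, $\sim$, and $O(\cdot)$ depend only on $\beta$. We write $z=(x,y)$, $\zeta=(\xi,\eta)$, and $\widehat f(\zeta)=\int f(z)e^{-iz\cdot\zeta}\dd z$.

Let $g(u)=u^\beta$ on $[1,2]$. Extend $g$ to a $C^2$ function on $\R$ by keeping $g''$ constant on $(-\infty,1]$ and on $[2,\infty)$. Because $\beta\neq1$, the function $g''$ has constant sign and $|g''|\sim1$. Put $\gamma(u)=(u,g(u))$ and, for $t>0$,
\begin{equation}\label{eq:T}
T_tf(z):=\int_1^2f(z+t\gamma(u))\dd u=\frac1t\int_t^{2t}f(x+v,\,y+t^{1-\beta}v^\beta)\dd v.
\end{equation}
If $T_t\one_A(z)>0$, then $A$ meets the power curve from $z$ with parameter $a=t^{1-\beta}$. The next proposition passes from one value of $t$ to an interval.

\begin{proposition}\label{prop}
There is $C_1\geq1$, depending only on $\beta$, such that for all compact $A\subseteq\R^2$, $r>0$, and $0<\varepsilon\leq1$,
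\[ \int_A\,\inf_{r\leq t\leq(1+\varepsilon)r}T_t\one_A\ \geq\ \int_AT_r\one_A-C_1\varepsilon^{1/41}|A|. \]
\end{proposition}

By dilation we may take $r=1$. Choose $f_n\in C_c^\infty(\R^2)$ with values in $[0,1]$ that decrease pointwise to $\one_A$. For any nonempty $E\subseteq(0,\infty)$ the functions $\inf_{t\in E}T_tf_n$ are Lipschitz, and they decrease to $\inf_{t\in E}T_t\one_A$ because the infima over $n$ and $t$ commute. Hence
\begin{equation}\label{eq:limit}
\int f_n\inf_{t\in E}T_tf_n\longrightarrow\int_A\inf_{t\in E}T_t\one_A.
\end{equation}
It therefore suffices to prove, for $f\in C_c^\infty(\R^2)$ with $0\leq f\leq1$, that
\begin{equation}\label{eq:cont}
\int f\sup_{1\leq t\leq1+\varepsilon}|T_tf-T_1f|\lesssim\varepsilon^{1/41}\int f.
\end{equation}

We will use Bernstein's inequalities: a Schwartz function $\psi$ on $\R$ with Fourier support in $[-L,L]$ satisfies
\begin{equation}\label{eq:bern}
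\|\psi'\|_\infty\lesssim L\|\psi\|_\infty,\qquad\|\psi\|_\infty^4\lesssim L\|\psi\|_4^4.
\end{equation}
Both follow from H\"older's inequality and the identity $\psi=\psi*(L\kappa(L\,\cdot))$, where $\kappa$ is a fixed Schwartz function with $\widehat\kappa=1$ on $[-1,1]$.

\section{Proof of Proposition~\ref{prop}}

We begin with the fourth moment. H\"older's inequality alone would give the next lemma with $N^3$ in place of $N^{5/4}$.

\begin{lemma}\label{lem:orth}
There is an integer $K\geq2$, depending only on $\beta$, with the following property. Let $N\in\{1,K,K^2,\dots\}$ and $\lambda\geq N^2$. For a closed interval $J\subseteq[1,2]$, let $\Omega_J$ be the set of $(\xi,\eta,\tau)\in\R^3$ such that, for some $u\in J$,
\begin{equation}\label{eq:Omega}
\lambda\leq\eta\leq(1+K^{-2})\lambda,\quad|\xi+\eta g'(u)|\leq\frac{\lambda}{KN},\quad|\xi u+\eta g(u)-\tau|\leq1.
\end{equation}
Divide $[1,2]$ into $N$ equal intervals $J$, and let each $F_J$ be a Schwartz function on $\R^3$ with Fourier support in $\Omega_J$. Then
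\[ \Big\|\sum_JF_J\Big\|_4^4\leq N^{5/4}\sum_J\|F_J\|_4^4. \]
\end{lemma}

\begin{proof}
In this proof the implicit constants do not depend on $K$. Divide $[1,2]$ into $K$ equal children, divide each child in the same way, and continue down to length $1/N$. For an interval $J$ in this tree, let $F_J$ be the sum of the given functions indexed by subintervals of $J$. Its Fourier support lies in $\Omega_J$.

Fix such a $J$ of length $\ell\geq K/N$. Suppose that $\omega_1+\omega_2=\omega_3+\omega_4$, where $\omega_i$ satisfies \eqref{eq:Omega} with $u=u_i\in J$. Order each pair so that $u_1\leq u_2$ and $u_3\leq u_4$. We claim that
\begin{equation}\label{eq:pairs}
|u_1-u_3|+|u_2-u_4|\lesssim\ell/K.
\end{equation}
Consider
\[ D(v,u):=g(v)-g(u)-g'(u)(v-u)=\int_v^u(w-v)g''(w)\dd w. \]
This function has constant sign, $|D(v,u)|\sim(u-v)^2$, and $|D(v,u)|$ increases as $u$ moves away from $v$ in either direction. If $u,v\in J$ and \eqref{eq:Omega} holds, then
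\begin{align*}
\xi v+\eta g(v)-\tau&=\eta D(v,u)+(\xi+\eta g'(u))(v-u)+(\xi u+\eta g(u)-\tau)\\
&=\lambda D(v,u)+O(\lambda\ell^2/K^2),
\end{align*}
since $1/N\leq\ell/K$ and $1\leq\lambda/N^2$. The left side is linear in $(\xi,\eta,\tau)$. So for every $v\in J$,
\[ |D(v,u_1)|+|D(v,u_2)|=|D(v,u_3)|+|D(v,u_4)|+O(\ell^2/K^2). \]
To bound $|u_1-u_3|$, assume by symmetry of the two pairs that $u_4\leq u_2$, and take $v=u_3$. Then $D(v,u_3)=0$ and $|D(v,u_4)|\leq|D(v,u_2)|$, which leaves $|D(u_3,u_1)|\lesssim\ell^2/K^2$. To bound $|u_2-u_4|$, assume instead that $u_1\leq u_3$, and take $v=u_4$. In the same way $|D(u_4,u_2)|\lesssim\ell^2/K^2$. This proves \eqref{eq:pairs}.

Now expand over the children of $J$:
\[ \|F_J\|_4^4=\sum_{J_1,J_2,J_3,J_4}\int F_{J_1}F_{J_2}\overline{F_{J_3}F_{J_4}}. \]
By Plancherel's theorem and \eqref{eq:pairs}, a term vanishes unless $J_3,J_4$ lie within $O(\ell/K)$ of $J_1,J_2$, in one of the two orders. Each child thus occurs in $O(K)$ nonzero terms. Each term has modulus at most $\sum_{i=1}^4\|F_{J_i}\|_4^4$, so
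\[ \|F_J\|_4^4\leq C_0K\sum_{J'\text{ child of }J}\|F_{J'}\|_4^4, \]
where $C_0$ depends only on $\beta$. Choose $K\geq C_0^4$, so that $C_0K\leq K^{5/4}$, and apply this inequality at each of the $\log_KN$ levels of the tree.
\end{proof}

From now on $K$ is fixed, and $q:=(1+K^{-2})^{1/2}$.

\begin{lemma}\label{lem:decay}
Let $\lambda\geq1$, and let $h$ be a Schwartz function on $\R^2$ with $|h|\leq1$ and Fourier support in the strip $\lambda\leq\eta\leq q^2\lambda$. Then there is a function $G\geq0$ on $\R^2$ such that
\[ \sup_{1\leq t\leq2}|T_th|\lesssim\lambda^{-1/5}+G,\qquad\|G\|_4^4\lesssim\lambda^{-1/10}\|h\|_2^2. \]
\end{lemma}

\begin{proof}
Let $N$ be the largest power of $K$ not exceeding $\lambda^{2/5}$, and put $\rho=KN/\lambda\sim\lambda^{-3/5}$. Fix a Schwartz function $\varphi$ on $\R$ such that $\widehat\varphi$ is even, nonnegative, supported in $[-1/2,1/2]$, and $\widehat\varphi(0)=1$. Then $\int\varphi=1$, and Fourier inversion gives $\varphi\gtrsim1$ on $[1,2]$. We average $h$ in the tangent direction $\gamma'(u)$ by setting
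\[ h_u(z):=\int_\R h(z+\rho s\gamma'(u))\varphi(s)\dd s. \]
For the $N$ intervals $J$ of Lemma~\ref{lem:orth}, define
\[ F_J(z,t):=\varphi(t)\int_Jh_u(z+t\gamma(u))\dd u,\qquad(z,t)\in\R^3. \]
Put $F=\sum_JF_J$ and $G(z)=\sup_{t\in\R}|F(z,t)|$.

\emph{The pointwise bound.} For $1\leq t\leq2$ and $\sigma\in\R$, Taylor's formula gives
\[ t\gamma(u)+\sigma\gamma'(u)=t\gamma(u+\sigma/t)+(0,O(\sigma^2)). \]
We have $|\partial_yh|\lesssim\lambda$ by \eqref{eq:bern}. Shifting the interval $[1,2]$ by $\sigma/t$ changes the first integral in \eqref{eq:T} by $O(|\sigma|)$. Hence
\[ \int_1^2h(z+t\gamma(u)+\sigma\gamma'(u))\dd u=T_th(z)+O(\lambda\sigma^2+|\sigma|). \]
Setting $\sigma=\rho s$ and integrating against $\varphi(s)$ yields
\[ F(z,t)/\varphi(t)=T_th(z)+O(\lambda^{-1/5}), \]
which proves the first assertion.

\emph{The $L^4$ bound.} The Fourier transform of $(z,t)\mapsto\varphi(t)h_u(z+t\gamma(u))$ is
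\[ \widehat h(\zeta)\,\widehat\varphi(\rho\,\zeta\cdot\gamma'(u))\,\widehat\varphi(\tau-\zeta\cdot\gamma(u)). \]
Its three factors impose the three conditions in \eqref{eq:Omega}. So $F_J$ is a Schwartz function with Fourier support in $\Omega_J$.

For fixed $\zeta$ with $\eta\geq\lambda$, the middle factor vanishes outside a set of $u$ of measure $O(1/N)$, because $|g''|\sim1$. Plancherel's theorem therefore gives $\int_1^2\|h_u\|_2^2\dd u\lesssim N^{-1}\|h\|_2^2$. By H\"older's inequality on each $J$ and the bound $|h_u|\lesssim1$,
\[ \sum_J\|F_J\|_4^4\lesssim N^{-3}\int_1^2\|h_u\|_4^4\dd u\lesssim N^{-4}\|h\|_2^2. \]
Finally, $|\tau|\lesssim\lambda$ on every $\Omega_J$. Applying \eqref{eq:bern} in the variable $t$, and then Lemma~\ref{lem:orth}, we obtain
\[ \|G\|_4^4\lesssim\lambda\|F\|_4^4\lesssim\lambda N^{5/4-4}\|h\|_2^2\sim\lambda^{-1/10}\|h\|_2^2.\qedhere \]
\end{proof}

It remains to sum over strips. Fix a smooth even function $\Phi\colon\R\to[0,1]$ that equals $1$ on $[-1,1]$ and vanishes outside $[-q,q]$. Then $m(\eta):=(\Phi(\eta/q)-\Phi(\eta))\one_{\eta>0}$ is smooth and supported in $[1,q^2]$. Let $P_\lambda$ and $Q_\lambda$ be the operators on $\R^2$ with Fourier multipliers $\Phi(\eta/\lambda)$ and $m(\eta/\lambda)$. They are convolutions in $y$ with kernels of $L^1$ norm $O(1)$.

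Let $f$ be as in \eqref{eq:cont} and let $\Lambda\geq1$. Since $f$ is real and $\widehat f\in L^1$, we have the uniformly convergent expansion
\[ f=P_\Lambda f+2\operatorname{Re}\sum_{\lambda\in\{\Lambda,q\Lambda,q^2\Lambda,\dots\}}Q_\lambda f. \]
Apply Lemma~\ref{lem:decay} to a constant multiple of $Q_\lambda f$. By H\"older's inequality and $0\leq f\leq1$,
\[ \int f\sup_{1\leq t\leq2}|T_tQ_\lambda f|\lesssim\lambda^{-1/5}\|f\|_1+\lambda^{-1/40}\|f\|_{4/3}\|f\|_2^{1/2}\lesssim\lambda^{-1/40}\int f. \]
Summing the geometric series gives
\begin{equation}\label{eq:high}
\int f\sup_{1\leq t\leq2}|T_t(f-P_\Lambda f)|\lesssim\Lambda^{-1/40}\int f.
\end{equation}
On the other hand, $|P_\Lambda f|\lesssim1$ and $|\partial_yP_\Lambda f|\lesssim\Lambda$. Differentiating the last expression in \eqref{eq:T} shows that
\begin{equation}\label{eq:low}
|\partial_tT_tP_\Lambda f|\lesssim\Lambda\qquad(1\leq t\leq2).
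\end{equation}
Thus the left side of \eqref{eq:cont} is $\lesssim(\Lambda^{-1/40}+\Lambda\varepsilon)\int f$. The choice $\Lambda=\varepsilon^{-40/41}$ proves \eqref{eq:cont}, and with it Proposition~\ref{prop}.\qed

\section{Proofs of Theorems~\ref{thm:1} and \ref{thm:2}}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Passing to a subset, we may assume that $A$ is compact and $|A|\geq\delta/2$. Fix $u\in[1,2]$. The function $y\mapsto\int\one_A(x,y+u^{\beta-1}x)\dd x$ has integral $|A|$ and is supported in an interval of length $O(1)$. By the Cauchy--Schwarz inequality,
\[ |A|^2\lesssim\int\Big(\int\one_A(x,y+u^{\beta-1}x)\dd x\Big)^2\dd y=u\int_\R|A\cap(A-t\gamma(u))|\dd t. \]
The last integrand is even in $t$ and vanishes for $|t|>1$. Integrating in $u$, we find $c_0\in(0,1]$, depending only on $\beta$, such that
\[ \int_0^1\Big(\int_AT_t\one_A\Big)\dd t\geq2c_0|A|^2. \]
The inner integral is at most $|A|$, so the range $t<c_0|A|$ contributes at most $c_0|A|^2$. Hence some $r\in[c_0|A|,1]$ satisfies $\int_AT_r\one_A\geq c_0|A|^2$.

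Apply Proposition~\ref{prop} with this $r$ and with $\varepsilon=(c_0|A|/(2C_1))^{41}\gtrsim\delta^{41}$. Its right side is positive, so there is $z\in A$ with
\[ T_t\one_A(z)>0\quad\text{for every }t\in[r,(1+\varepsilon)r]. \]
Let $I$ be the image of $[r,(1+\varepsilon)r]$ under $t\mapsto t^{1-\beta}$. By \eqref{eq:T}, for each $a\in I$ there is $v\geq r\gtrsim\delta$ with $z+(v,av^\beta)\in A$. Also $v\leq1$, because $A\subseteq[0,1]^2$. Since $\delta\lesssim r\leq1$,
\[ \delta^{|\beta-1|}\lesssim\inf I<\sup I\lesssim\delta^{-|\beta-1|},\qquad|I|\sim\varepsilon r^{1-\beta}\gtrsim\delta^{41+|\beta-1|}. \]
As $\delta\leq1/2$, the implicit constants can be absorbed into a power of $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Suppose that the conclusion fails. Then there are integers $0=n_0<n_1<\cdots$ such that, with $E_j=[2^{n_{j-1}},2^{n_j}]$, every compact $B\subseteq A$ satisfies
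\begin{equation}\label{eq:bad}
\inf_{t\in E_j}T_t\one_B=0\quad\text{on }B,\qquad j=1,2,\dots.
\end{equation}
By the density assumption there is $\delta>0$ such that, for every $M$, some square $S$ of side $R\geq2^{n_M}$ contains a compact set $B\subseteq A$ with $|B|\geq\delta R^2$. The positive integers $M$ and $\Lambda$ will be chosen at the end.

Take $f\in C_c^\infty(\R^2)$ with $\one_B\leq f\leq1$. Below, $r$ runs over the powers of $2$ in $[1,R]$, and $s$ runs over the multiples of $\Lambda^{-2}$ in $[1,2]$. Let $W_r$ be the Gaussian average with multiplier $e^{-r^2|\zeta|^2}$, and put
\[ H=\max_r\sup_{r\leq t\leq2r}|T_t(f-P_{\Lambda/r}f)|,\qquad V_r=\max_s|T_{sr}P_{\Lambda/r}f-W_rf|. \]
Let $U_j$ be the maximum of $V_r$ over $2^{n_{j-1}}\leq r<2^{n_j}$. Rescaling \eqref{eq:low} gives
\begin{equation}\label{eq:split}
\inf_{t\in E_j}T_tf\geq\min_rW_rf-H-U_j-O(\Lambda^{-1}),\qquad1\leq j\leq M.
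\end{equation}
We estimate the first three terms on the right in turn.

Consider the dyadic subsquares of $S$ in which $B$ has density less than $\delta/2$. The maximal ones do not overlap, so together they cover a part of $B$ of measure at most $\delta R^2/2\leq|B|/2$. For each $r$, every other point of $B$ lies in a square of side between $r/2$ and $r$ in which $B$ has density at least $\delta/2$. Thus
\[ \int f\min_rW_rf\gtrsim\delta|B|. \]

For fixed $\lambda\geq1$, rescaling Lemma~\ref{lem:decay} gives $\sup_{r\leq t\leq2r}|T_tQ_{\lambda/r}f|\lesssim\lambda^{-1/5}+G_r$, where
\[ \big\|\max_rG_r\big\|_4^4\leq\sum_r\|G_r\|_4^4\lesssim\lambda^{-1/10}\sum_r\|Q_{\lambda/r}f\|_2^2\lesssim\lambda^{-1/10}\|f\|_2^2. \]
Summing in $\lambda$ as in \eqref{eq:high}, we get $\int fH\lesssim\Lambda^{-1/40}\int f$.

The operator $T_{sr}P_{\Lambda/r}-W_r$ has multiplier $b_s(r\zeta)$, where
\[ b_s(\zeta)=\Phi(\eta/\Lambda)\int_1^2e^{is\xi u}e^{is\eta g(u)}\dd u-e^{-|\zeta|^2}. \]
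Here $b_s(0)=0$ and $|\nabla b_s|\lesssim1$. The first term vanishes unless $|\eta|\leq2\Lambda$, and then one integration by parts bounds it by $O(\min\{1,\Lambda/|\xi|\})$. Hence $|b_s(\zeta)|\lesssim\min\{|\zeta|,\Lambda/|\zeta|\}$, so $\sum_{r,s}|b_s(r\zeta)|^2\lesssim\Lambda^3$. By the Cauchy--Schwarz inequality and Plancherel's theorem,
\[ \sum_{j=1}^M\int fU_j\leq M^{1/2}\|f\|_2\Big(\sum_r\|V_r\|_2^2\Big)^{1/2}\lesssim M^{1/2}\Lambda^{3/2}\int f. \]

Now integrate \eqref{eq:split} against $f$, average over $j$, and let $f$ decrease to $\one_B$. By \eqref{eq:limit} and \eqref{eq:bad} the left side tends to $0$. After division by $|B|$ we obtain
\[ \delta\lesssim\Lambda^{-1/40}+\Lambda^{3/2}M^{-1/2}. \]
This is false if we choose first $\Lambda$ and then $M$ sufficiently large.
\end{proof}

\end{document}
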